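# Tails of (max,plus)-linear systems: an elementary proof of Lelarge's theorem in its exact range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lelarge's theorem states that the stationary response time $Z$ of a stable, light-tailed (max,plus)-linear system satisfies $x^{-1}\log \mathbb P(Z>x)\to-\theta^*$, for an explicit $\theta^*>0$. We give a short proof that uses no large deviations theory, change of measure or truncation. The statement needs a correction: the limit can fail to exist, even for two queues in tandem. We prove that the upper limit always equals $-\theta^*$, and we prove convergence under a condition that we show to be necessary. The proof therefore covers every system for which the original statement is true.

## 1. Setting and results

### The model

Juxtaposition denotes the (max,plus) product, $(CD)^{ij}=\max_k(C^{ik}+D^{kj})$. The empty product has diagonal entries $0$ and all other entries $-\infty$. We write $|C|$ for the largest entry of a matrix or vector.

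We use the model of [1], with time numbered backwards. For $n\ge1$, let $A_n$ be a random $s\times s$ matrix, $B_n$ a random $s$-vector, and $\tau_n\ge0$ an interarrival time. Put
$$
t_n=\tau_1+\dots+\tau_n,\qquad S_n=|A_1\cdots A_nB_{n+1}|,\qquad Z=\sup_{n\ge0}\,(S_n-t_n).
$$
The hypotheses are those of [1], and they are in force throughout.

- **(IA)** The sequences $(A_n,B_n)$ and $(\tau_n)$ are i.i.d. and independent of each other, and $a=\mathbb E\tau_1<\infty$.
- **(ST)** Each entry of $A_n$ and $B_n$ is either a.s. $-\infty$ or a.s. in $[0,\infty)$. The diagonal entries of $A_n$ are of the second kind.
- **(SP)** $\max_jA_n^{ij}=\max(B_n^i,0)$ for every $i$.
- **(LT)** $\eta:=\sup\{\theta:\mathbb Ee^{\theta|B_1|}<\infty\}>0$.
- **(S)** The Lyapunov exponent $\gamma$, the constant a.s. limit of $S_n/n$, satisfies $\gamma<a$.

As is implicit in [1], some entry of $B_n$ is finite, since otherwise $Z=-\infty$. Thus $|A_n|=|B_n|\ge0$ and $S_n\ge0$. Define
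$$
\Lambda_S(\theta)=\lim_n\tfrac1n\log\mathbb Ee^{\theta S_n},\qquad
\Lambda(\theta)=\Lambda_S(\theta)+\log\mathbb Ee^{-\theta\tau_1},\qquad
\theta^*=\sup\{\theta>0:\Lambda(\theta)<0\}.
$$
The main theorem of Lelarge [1, Theorem 1] asserts that $\Lambda_S$ exists, that $\theta^*>0$, and that
$$
\lim_{x\to\infty}\tfrac1x\log\mathbb P(Z>x)=-\theta^*. \tag{1}
$$

### Previous work

For a single queue, (1) goes back to Cramér; see Iglehart [3]. Ganesh [4] treated queues in series. Glynn and Whitt [5], Duffield and O'Connell [6], and Duffy, Lewis and Sullivan [7] proved general results on suprema of processes. These require regularity of $\Lambda$, or a large deviation principle together with a tail condition. Neither is assumed here.

The only argument I know for the general model is Lelarge's, given in [1] and, for monotone-separable networks, in [2]. Its lower bound has two cases.

- If $\theta^*<\eta$, it finds a point of differentiability of $\Lambda$ just above $\theta^*$ and applies the exposed-point form of the Gärtner–Ellis theorem.
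- If $\theta^*=\eta$, it uses a truncation. This step is incorrect, as Section 3 shows.

I know of no published correction. Statements and numbering from [1, 2] refer to the arXiv versions.

### Results

For $1\le i\le s$ and $\theta\ge0$, define
$$
\Lambda_i(\theta)=\lim_n\tfrac1n\log\mathbb Ee^{\theta(A_1\cdots A_n)^{ii}},\qquad
\theta_i=\sup\{\theta>0:\Lambda_i(\theta)+\log\mathbb Ee^{-\theta\tau_1}<0\}.
$$
Thus $\theta_i$ is the exponent that [1] attaches to the irreducible block containing $i$. Put
$$
\kappa=\min_i\theta_i,\qquad V=|A_1\cdots A_{s-1}|.
$$

**Theorem 1.**

**(a)** The limits $\Lambda_S$ and $\Lambda_i$ exist as extended real numbers, $\theta^*>0$, and
$$\limsup_{x\to\infty}\tfrac1x\log\mathbb P(Z>x)=-\theta^*.$$

**(b)** $\theta^*=\min(\eta,\kappa)$.

**(c)** The limit (1) holds provided that
$$
\kappa\le\eta\qquad\text{or}\qquad\lim_{x\to\infty}\tfrac1x\log\mathbb P(V>x)=-\eta. \tag{C}
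$$

**Theorem 2.** If (C) fails, the limit in (1) does not exist. This happens for a system of two queues in tandem that satisfies all five hypotheses.

So the statement printed in [1] is false in general, and Theorem 1 proves every true instance of it. The formula in (b) is Theorem 2 of [1], which has a separate proof there. Here it comes out of the main argument.

The new contributions are the proof of the lower bound and of (b), the criterion (C), and Theorem 2. The proof rests on two observations. Closed walks can be concatenated, so their maximal weight has a supermultiplicative tail. And every walk consists of at most $s$ closed walks joined by single steps.

Section 2 contains the whole proof of Theorem 1. Beyond basic probability, it uses only Fekete's lemma: if $(u_n)$ is subadditive then $u_n/n\to\inf_n u_n/n$, and if it is superadditive then $u_n/n\to\sup_n u_n/n$. Section 3 is needed only to show that (C) cannot be weakened.

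**Credit for ideas.** Step 1 below and the Chernoff upper bound are the standard arguments also used in [1]. Supermultiplicativity of the tail is classical for the maximum of a random walk. The decomposition in Step 3 is the familiar last-exit, or loop-erasure, decomposition. The possibility that a single time dominates the tail of a supremum is noted in [7]. A related dichotomy for perturbed random walks appears in [8].

## 2. Proof of Theorem 1

For any random variable $Y$, Markov's inequality and the formula $\mathbb Ee^{\theta Y}=\int_{\mathbb R}\theta e^{\theta x}\,\mathbb P(Y>x)\,dx$, valid for $\theta>0$, give
$$
\limsup_{x\to\infty}\tfrac1x\log\mathbb P(Y>x)=-\sup\{\theta\ge0:\mathbb Ee^{\theta Y}<\infty\}. \tag{2}
$$

**Lemma.** Let $(R_n)_{n\ge0}$ be nonnegative random variables, independent of $(\tau_n)$. Suppose that, for each $\theta\ge0$, the sequence $\mathbb Ee^{\theta R_n}$ is nondecreasing and the limit
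$$F(\theta)=\lim_n\tfrac1n\log\mathbb Ee^{\theta(R_n-t_n)}$$
exists. Suppose also that $F$ is negative somewhere, and put $\rho=\sup\{\theta>0:F(\theta)<0\}$.

Then $F<0$ on $(0,\rho)$ and $F>0$ on $(\rho,\infty)$. Moreover, for $Y=\sup_n(R_n-t_n)$, both sides of (2) equal $-\rho$.

*Proof.* The function $F$ is convex by Hölder's inequality, vanishes at $0$, and is negative somewhere. This gives the signs. Next,
$$
\sup_n\mathbb Ee^{\theta(R_n-t_n)}\le\mathbb Ee^{\theta Y}\le\sum_n\mathbb Ee^{\theta(R_n-t_n)}.
$$
For $\theta>\rho$ the left side is infinite. For $0<\theta<\rho$ the terms on the right eventually decay geometrically, and all are finite because $\mathbb Ee^{\theta R_n}$ is nondecreasing. ∎

### Step 1. The upper limit

Let $N_n=|A_1\cdots A_n|$ and $W_n=N_n-t_n$. Let $\mathbf 0$ be the vector of zeros. Condition (SP) says that $A_{n+1}\mathbf 0=\max(B_{n+1},\mathbf 0)$. Multiplying on the left by $A_1\cdots A_n$ gives $N_{n+1}=\max(S_n,N_n)$. Hence, since $t_n$ is nondecreasing,
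$$
N_{n+1}=\max_{0\le k\le n}S_k,\qquad Z=\sup_{n\ge0}\,(N_{n+1}-t_n)\ge\sup_{n\ge0}W_n. \tag{3}
$$

The diagonal of $A_1$ is nonnegative, so $S_{n+1}\ge|A_2\cdots A_{n+1}B_{n+2}|$, which has the law of $S_n$. For $\theta\ge0$, the sequence $\mathbb Ee^{\theta S_n}$ is therefore nondecreasing, and (3) gives
$$
\mathbb Ee^{\theta S_n}\le\mathbb Ee^{\theta N_{n+1}}\le(n+1)\,\mathbb Ee^{\theta S_n}.
$$
Since $|CD|\le|C|+|D|$, the sequence $\log\mathbb Ee^{\theta N_n}$ is subadditive. Its terms for $n\ge1$ are either all finite or all infinite, because
$$
|B_1|\le N_n\le|B_1|+\dots+|B_n|. \tag{4}
$$
By Fekete's lemma, $\Lambda_S(\theta)$ exists and
$$
\Lambda(\theta)=\lim_n\tfrac1n\log\mathbb Ee^{\theta W_n}=\inf_{n\ge1}\tfrac1n\log\mathbb Ee^{\theta W_n}. \tag{5}
$$
Similarly, $(CD)^{ii}\ge C^{ii}+D^{ii}$ shows that $\Lambda_i$ exists, by superadditivity. Also $\Lambda_i\le\Lambda_S$, since $(A_1\cdots A_n)^{ii}\le N_n$.

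By (3) and (S), $N_n/n\to\gamma$ a.s. By (4), this sequence is bounded in $L^2$, so its means converge too. Hence $\mathbb EW_m<0$ for some $m$. As $\theta\downarrow0$, the quotient $(\mathbb Ee^{\theta W_m}-1)/\theta$ decreases to $\mathbb EW_m$. So (5) gives $\Lambda(\theta)<0$ for small $\theta>0$, and $\theta^*>0$. The Lemma with $R_n=S_n$ now proves (a).

### Step 2. Closed walks have an exact decay rate

Consider walks on $\{1,\dots,s\}$. A step from $i$ to $j$, taken between times $n-1$ and $n$, has weight $A_n^{ij}-\tau_n$. The largest weight of a walk from $i$ at time $m$ to $j$ at time $n$ is
$$
W^{ij}_{m,n}=(A_{m+1}\cdots A_n)^{ij}-(t_n-t_m),
$$
and $W_n=\max_{i,j}W^{ij}_{0,n}$. Put
$$
M_i=\sup_{n\ge0}W^{ii}_{0,n},\qquad p_i(x)=\mathbb P(M_i>x).
$$
By (3), $0\le M_i\le Z$. The Lemma with $R_n=(A_1\cdots A_n)^{ii}$ gives
$$
\limsup_{y\to\infty}\tfrac1y\log p_i(y)=-\theta_i,\qquad \mathbb Ee^{\theta M_i}<\infty\quad\text{for }\theta<\theta_i. \tag{6}
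$$

Let $x,y>0$, and let $\nu$ be the first $n$ with $W^{ii}_{0,n}>x$. The variable $\sup_{n\ge m}W^{ii}_{m,n}$ has the law of $M_i$ and is independent of $\{\nu=m\}$. If $\nu=m$ and this variable exceeds $y$, then concatenating two closed walks gives $M_i>x+y$. Summing over $m$,
$$
p_i(x+y)\ge p_i(x)\,p_i(y).
$$
Therefore $p_i(x)\ge p_i(y)^{\lceil x/y\rceil}$, and so $\liminf_x\frac1x\log p_i(x)\ge\frac1y\log p_i(y)$ for every $y>0$. With (6), this shows that $\frac1x\log p_i(x)\to-\theta_i$. Since $Z\ge M_i$ for every $i$,
$$
\liminf_{x\to\infty}\tfrac1x\log\mathbb P(Z>x)\ge-\kappa. \tag{7}
$$

### Step 3. Every walk is a chain of at most $s$ closed walks

Take a walk of $n$ steps, starting at a vertex $i_0$. Up to its last visit to $i_0$ it is a closed walk, of some length $\ell_0\ge0$. If it continues, it steps to a vertex $i_1$. Up to its last visit to $i_1$ it then makes a closed walk of length $\ell_1\ge0$, and so on. We obtain a *skeleton*
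$$
\pi=(i_0,\ell_0,\dots,i_r,\ell_r),\qquad i_0,\dots,i_r\text{ distinct},\qquad \ell_0+\dots+\ell_r+r=n.
$$
Since $r\le s-1$, there are $O(n^{s-1})$ skeletons of length $n$.

A fixed skeleton prescribes disjoint, deterministic time intervals for its $r+1$ closed walks and its $r$ connecting steps. Let $C_\pi$ be the sum of the largest possible weights of these closed walks, and let $J_\pi$ be the total weight of the connecting steps. Then
$$
W_n=\max_{\pi\text{ of length }n}(C_\pi+J_\pi). \tag{8}
$$
For fixed $\pi$, the following hold.

- The $2r+1$ summands in $C_\pi+J_\pi$ are independent.
- The summand for the closed walk at $i_k$ has the law of $W_{0,\ell_k}^{i_ki_k}$, which is at most $M_{i_k}$.
- $J_\pi$ has the law of the weight of the walk $i_0,i_1,\dots,i_r$ started at time $0$. That weight is at most $N_r\le N_{s-1}=V$.

Bound the maximum in (8) by a sum. Since the $i_k$ are distinct and every $M_i\ge0$, we get for $\theta>0$
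$$
\mathbb Ee^{\theta W_n}\le O(n^{s-1})\;\mathbb Ee^{\theta V}\prod_{i=1}^s\mathbb Ee^{\theta M_i}.
$$
If $0<\theta<\min(\eta,\kappa)$, the expectations on the right are finite by (4) and (6). Then $\Lambda(\theta)\le0$ by (5), so $\theta\le\theta^*$ by the Lemma. Thus $\theta^*\ge\min(\eta,\kappa)$.

Conversely, $\theta^*\le\kappa$ because $\Lambda_i\le\Lambda_S$, and $\theta^*\le\eta$ by (4). This proves (b).

### Step 4. Conclusion

If $\kappa\le\eta$, then $\theta^*=\kappa$, and (1) follows from (a) and (7).

Otherwise $\theta^*=\eta$, and (C) says that $\frac1x\log\mathbb P(V>x)\to-\eta$. Since $Z\ge W_{s-1}=V-t_{s-1}$,
$$
\mathbb P(Z>x)\ge\mathbb P(t_{s-1}\le sa)\,\mathbb P(V>x+sa).
$$
The first factor is a positive constant, so (1) again follows from (a). ∎

**Remark (negative $\theta$).** Only $\theta\ge0$ is used above or treated in [1], but $\Lambda_S(\theta)$ also exists for $\theta<0$. Let $I$ be the set of vertices from which a walk of finite weight leads to some $j$ with $B_1^j\ge0$. Define $N_n'$ like $N_n$, using the submatrices indexed by $I$. For $n\ge s$,
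$$N'_{n-s}\le S_n\le N'_n+|B_{n+1}|.$$
For the first inequality, extend a walk to such a $j$ and wait there. When $\theta<0$, the sequence $\log\mathbb Ee^{\theta N'_n}$ is finite and superadditive, so Fekete's lemma gives the limit.

## 3. Proof of Theorem 2

### Necessity of (C)

Suppose that (C) fails. Then $\theta^*=\eta<\kappa$. By (2) and (4), $\limsup\frac1x\log\mathbb P(V>x)\le-\eta$. The lower limit must therefore be strictly less than $-\eta$. So there is $\delta>0$ such that
$$
\mathbb P(V>x)\le e^{-(\eta+\delta)x}\quad\text{for arbitrarily large }x. \tag{9}
$$
We show that the tail of $Z$ inherits these dips.

Put $M=\sup_{n\ge1}W_n$. By (3), the variable
$$M+\tau_1=\sup_{n\ge0}\,(N_{n+1}-\tau_2-\dots-\tau_{n+1})$$
has the law of $Z$. It is also independent of $\tau_1$. Hence
$$
\mathbb P(\tau_1\le a)\,\mathbb P(Z>y+a)\le\mathbb P(M>y), \tag{10}
$$
and the first factor is positive.

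For $0<\theta<\kappa$, the sum $G=\sum_i\sum_{n\ge0}\mathbb Ee^{\theta W^{ii}_{0,n}}$ is finite, by the proof of the Lemma. Summing over skeletons of all lengths,
$$
\sum_\pi\mathbb Ee^{\theta C_\pi}\le G+G^2+\dots+G^s<\infty.
$$
Fix $0<c<\min(\eta,\kappa-\eta)$. Apply Markov's inequality with $\theta=\eta-c$ when $u\ge0$, and with $\theta=\eta+c$ when $u<0$. This gives a constant $K$ such that
$$
\sum_\pi\mathbb P(C_\pi>-u)\le Ke^{\eta u-c|u|}\qquad\text{for all }u\in\mathbb R.
$$
Now take a union bound in (8). Each $J_\pi$ is independent of $C_\pi$ and stochastically dominated by $V$, so we may replace it by an independent copy of $V$. Conditioning on that copy gives
$$
e^{\eta y}\,\mathbb P(M>y)\le K\,\mathbb Ee^{\eta V-c|V-y|}. \tag{11}
$$

Put $b=\delta/(4\eta)$ and $\varepsilon=c/(2+2/b)$. Take $x$ as in (9) and $y=(1+b)x$. Split the expectation in (11) into two parts.

- If $|V-y|<bx$, then $x<V<(1+2b)x$. This part is at most $e^{\eta(1+2b)x}\,\mathbb P(V>x)\le e^{-\delta x/2}$.
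- If $|V-y|\ge bx$, then $V+x\le|V-y|+(2+b)x\le(2+2/b)|V-y|$. So $c|V-y|\ge\varepsilon(V+x)$, and this part is at most $e^{-\varepsilon x}\,\mathbb Ee^{(\eta-\varepsilon)V}$. The last expectation is finite by (4).

Thus the left side of (11) decays exponentially along these values of $y$. By (10),
$$
\liminf_{y\to\infty}\tfrac1y\log\mathbb P(Z>y)<-\eta.
$$
The upper limit is $-\eta$ by Theorem 1, so the limit does not exist.

### A counterexample

Take two queues in tandem, where each customer has the same service time $\sigma_n$ at both queues:
$$
A_n=\begin{pmatrix}\sigma_n&-\infty\\2\sigma_n&\sigma_n\end{pmatrix},\qquad
B_n=\begin{pmatrix}\sigma_n\\2\sigma_n\end{pmatrix},\qquad\tau_n=1.
$$
Let the $\sigma_n$ be i.i.d. with $\mathbb P(\sigma_n=k!)=e^{-4\cdot k!}$ for $k\ge1$, and put the remaining mass at $0$.

Conditions (IA), (ST) and (SP) are immediate, and (LT) holds with $\eta=2$. Also
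$$
S_{n-1}=N_n=\sum_{j\le n}\sigma_j+\max_{j\le n}\sigma_j,\qquad
q:=\mathbb Ee^{3(\sigma_1-1)}\le\frac{e^{-3}}{1-e^{-1}}<1.
$$
Thus $\gamma=\mathbb E\sigma_1$, which is less than $1$ by Jensen's inequality. So (S) holds.

Since $q<1$, we have $\kappa\ge3>\eta$, and hence $\theta^*=2$. Finally, $V=2\sigma_1$ satisfies $\mathbb P(V>2\cdot k!)\le2e^{-4(k+1)!}$. So (C) fails. ∎

**A direct check.** The failure of (1) in this example can be verified without our theorems. We have
$$
\mathbb Ee^{2\theta\sigma_1}\le\mathbb Ee^{\theta N_n}\le n\,\mathbb Ee^{2\theta\sigma_1}\,(\mathbb Ee^{\theta\sigma_1})^{n-1}.
$$
Hence $\Lambda(\theta)\le\frac\theta3\log q<0$ for $0<\theta<2$, and $\Lambda(\theta)=\infty$ for $\theta>2$. So $\theta^*=2$.

Here $Z=1+\sup_{n\ge1}W_n$. Let $x=(k+1)!$, so that every service time below $x$ is at most $k!$. If $Z>x+1$, then one of three events occurs:

- $\sigma_j\ge x$ for some $j\le x^2$;
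- $\sum_{j\le n}(\sigma_j-1)>x-k!$ for some $n$;
- $W_n>0$ for some $n>x^2$.

Therefore
$$
\mathbb P(Z>x+1)\le2x^2e^{-4x}+\frac{e^{-3(x-k!)}}{1-q}+\sum_{n>x^2}\mathbb Ee^{W_n}\le e^{-3x+o(x)},
$$
because $k!=o(x)$ and $\mathbb Ee^{W_n}$ decays geometrically. The lower limit in (1) is thus at most $-3$, whereas $-\theta^*=-2$.

**The error in the original argument.** The proof of [1, Lemma 5] truncates on the event that all $|B_j|\le K$. It claims that, for $\theta>\eta$, the truncated version of $\Lambda_S(\theta)$ tends to infinity with $K$. It does so by choosing an index $n$ and then letting $K\to\infty$, but the chosen $n$ depends on $K$.

In our example, the truncated version of $N_n$ is at most $\sum_{j\le n}\sigma_j+K$. Its growth rate at $\theta=3>\eta$ is therefore at most $\log\mathbb Ee^{3\sigma_1}<\infty$, for every $K$. The same step occurs in [2], and the example also contradicts Theorem 2.2 there.

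## 4. Checking the condition

The correction does not affect the explicit applications in [1].

**Corollary.** The limit (1) holds in each of the following cases.

1. $\theta^*<\eta$, or $\eta=\infty$.
2. The matrices $A_n$ are irreducible.
3. For every $\theta>0$, $\mathbb Ee^{\theta|B_1|}$ is finite whenever all the $\mathbb Ee^{\theta A_1^{ii}}$ are finite.
4. The limit of $\frac1x\log\mathbb P(|B_1|>x)$ exists.

*Proof.* In case 1, Theorem 1(b) gives $\kappa\le\eta$.

In cases 2 and 3, let $\theta>\eta$. Then $\mathbb Ee^{\theta A_1^{ij}}=\infty$ for some step $i\to j$ that lies on a closed walk of finite weight. In case 3 this step has $j=i$. Hence $\mathbb Ee^{\theta M_i}=\infty$, and $\theta_i\le\theta$ by (6). Letting $\theta\downarrow\eta$ gives $\kappa\le\eta$.

In case 4, the limit equals $-\eta$ by (2). Since $Z\ge|B_1|$, the lower limit in (1) is at least $-\eta$. Now use (7) and Theorem 1(a),(b). ∎

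Case 1 contains everything reached by the Gärtner–Ellis part of the proof in [1]. Case 3 contains the setting of [1, Corollary 1] and the resequencing network of that paper. Case 4 contains its tandem with identical exponential service times.
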